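\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Hh}{\overline{H}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\epsi}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Classical solutions and vacuum in MFGs with congestion]{Classical solutions and vacuum in first-order, stationary mean-field games with congestion}
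\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a mean-field game (MFG) with congestion, motion is expensive in crowded regions and nearly free in empty ones. One may thus expect that a population with a non-zero drift leaves no point empty and that its equilibrium is smooth.

Here, we decide when this is so for first-order, stationary MFGs with a Hamiltonian of power $\gamma$, a power coupling, and any congestion exponent $0<\alpha<\gamma$. Our main result is that, in two dimensions, the solution is smooth and has a positive density whenever the effective Hamiltonian is not a critical value of the potential. No smallness is assumed, and classical solutions exist for an open and dense set of data. For every $\alpha\neq1$, both restrictions are needed: in the plane, vacuum can occur at a critical value, and in dimension three or higher, it occurs for an open set of data.
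\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), which originate in \cite{LL} and \cite{HMC}, describe the equilibria of a large population through a Hamilton--Jacobi equation for the value function and a transport equation for the density. In the congestion models proposed in \cite{Lions}, the cost of motion is proportional to a power of the density. The Hamilton--Jacobi equation is then singular on the vacuum, the set where the density vanishes. Thus, the central question on classical solutions is whether this set is empty.

Here, we answer this question for the system
\begin{equation}\label{main}
\begin{cases}
\dfrac{|P+Du|^\gamma}{\gamma m^\alpha}+V(x)=m^\theta+\Hh\\[6pt]
-\div\big(m^{1-\alpha}|P+Du|^{\gamma-2}(P+Du)\big)=0
\end{cases}
\end{equation}
on the torus $\Tt^d=\Rr^d/\Zz^d$. The unknowns are the value function, $u$, the probability density, $m$, and the effective Hamiltonian, $\Hh\in\Rr$. Unless we say otherwise,
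\[
\gamma>1,\qquad 0<\alpha<\gamma,\qquad \theta>0,\qquad P\in\Rr^d\setminus\{0\},\qquad V\in C^\infty(\Tt^d).
\]
In the underlying game, an agent with velocity $v$ pays
$m^{\alpha/(\gamma-1)}|v|^{\gamma'}/\gamma'+P\cdot v-V+m^\theta$
per unit of time, where $\gamma'=\gamma/(\gamma-1)$. Hence, $P$ sets the population in motion, and $V$ pushes it out of the regions where $V$ is low. Because the coupling, $m^\theta$, is bounded near $m=0$, it offers only a finite reward for entering those regions. What may keep them populated is that they are cheap to cross.

For second-order MFGs with congestion, classical solutions of stationary problems were obtained in \cite{GM,EG}, and weak solutions of time-dependent problems in \cite{AP}. For first-order MFGs, the general results on classical solutions rely on a coupling that tends to $-\infty$ as $m\to0$; see \cite{Ev,Mu1} and, for congestion, \cite{Mu2}. Without such a condition, there is a theory of weak solutions \cite{CG,FG}. It includes Sobolev solutions of discounted congestion problems \cite{FGU} and the H\"older continuity of the value function \cite{ADGU}. In one dimension and without congestion, the boundary of the vacuum was analyzed in \cite{CMP,Mu3}.

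Our starting point is the work of Evangelista, Ferreira, Gomes, Nurbekyan, and Voskanyan \cite{EFGNV}. For $1<\alpha\leq\gamma$, they showed that \eqref{main} is the Euler--Lagrange system of the convex functional
\begin{equation}\label{functional}
\int_{\Tt^d}\bigg(\frac{|P+Du|^\gamma}{\gamma(\alpha-1)m^{\alpha-1}}-Vm+\frac{m^{1+\theta}}{1+\theta}\bigg)dx,
\end{equation}
and that this functional has a unique minimizer. In the plane, they reduced $0<\alpha<1$ to that range by means of a stream function. They also observed that classical solutions may fail to exist. In their example, however, $P=0$ and no agent moves. For $P\neq0$, classical solutions are known when $\alpha=1$ \cite{EFGNV} and in one-dimensional or radial settings \cite{GNP,EGN}. To our knowledge, neither their existence nor their failure was known in the remaining cases.

We prove the following classification.
\begin{itemize}
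\item If $d=2$, then \eqref{main} has a classical solution whenever $\Hh$ is not a critical value of $V$ (Theorem~\ref{thm:plane}). Consequently, it has one for an open and dense set of data $(P,V)$ (Corollary~\ref{cor:generic}).
\item If $d=2$ and $\alpha\neq1$, there are smooth data for which the density vanishes at a critical point of $V$ (Proposition~\ref{prop:example}).
\item If $d\geq3$ and $\alpha\neq1$, there is a non-empty open set of data for which the density vanishes somewhere (Theorem~\ref{thm:space}).
\end{itemize}
Thus, classical solutions exist for all data if and only if $d=1$ or $\alpha=1$, and for a dense set of data if and only if $d\leq2$ or $\alpha=1$.

We begin, in Section~\ref{sec:examples}, with examples that mark the limits of the planar result. In Section~\ref{sec:bounds}, we eliminate $m$ and obtain a degenerate elliptic equation for $w=P\cdot x+u$. In Section~\ref{sec:existence}, we deduce that \eqref{main} has a unique solution with $u\in C^{1,\beta}$ and $m\in C^{0,\beta}$. These two sections are preparatory and use standard tools. They reduce our question to the study of the critical points of $w$.

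Section~\ref{sec:plane} contains the main argument. For planar equations that are linear, or of $p$-Laplace type with Lipschitz coefficients, critical points have a negative index and can be excluded by topology \cite{HW,AN,AS}. This theory does not apply on the interface $\{V=\Hh\}$. For small gradients, our equation behaves like a $\gamma$-Laplace equation on one side of the interface and like a $(\gamma/\alpha)$-Laplace equation on the other, with weights that vanish or blow up in between. In fact, the critical point in Proposition~\ref{prop:example} has index zero. We handle the interface in two steps. First, a length--area estimate shows that $Dw$ cannot vanish along an arc. Next, we construct exact solutions with arbitrarily small, non-vanishing gradients in a fixed neighborhood of the interface, and we compare $w$ with them. Both steps use that the conductivity is monotone across the interface, and neither requires a bound on its contrast.

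Finally, in Section~\ref{sec:space}, we treat $d\geq3$. There, we adapt the chain of interlocking conductors that Briane, Milton, and Nesi \cite{BMN} introduced in linear homogenization; related linear examples appear in \cite{Anc,ABD}.

\section{Some explicit examples}\label{sec:examples}

In this section, we fix the notion of solution and exhibit two ways in which vacuum appears although $P\neq0$. Throughout, we write $w=P\cdot x+u$ and denote the current by
\[
j=m^{1-\alpha}|Dw|^{\gamma-2}Dw,\qquad\text{with } j=0 \text{ where } Dw=0 .
\]

\begin{definition}\label{def:solution}
A \emph{solution} of \eqref{main} is a triple $(u,m,\Hh)\in C^1(\Tt^d)\times C(\Tt^d)\times\Rr$, with $\int u\,dx=0$, $m\geq0$, and $\int m\,dx=1$, such that
\begin{itemize}
\item[(i)] the first equation in \eqref{main} holds on $\{m>0\}$;
\item[(ii)] $Dw=0$ and $V\leq\Hh$ on $\{m=0\}$;
\item[(iii)] $\div j=0$ in the sense of distributions.
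\end{itemize}
The solution is \emph{classical} if $u,m\in C^\infty(\Tt^d)$ and $m>0$.
\end{definition}

We show in Theorem~\ref{thm:exist} that the solution is unique. Hence, if its density vanishes somewhere, then \eqref{main} has no solution with $u\in C^1$ and a positive, continuous density.

\subsection{The endpoints $\alpha=0$ and $\alpha=\gamma$}\label{sec:endpoints}

Let $V=V(x_1)$ and $P=P_1e_1$ with $P_1>0$. Set $m=((V-c)^+)^{1/\theta}$, where $c$ is determined by $\int m\,dx=1$, and suppose that $\min V<c$. Then, $m$ vanishes on an open set.

If $\alpha=\gamma$, we take $Dw=P_1m\,e_1$ and $\Hh=c+P_1^\gamma/\gamma$. By H\"older's inequality, every competitor in \eqref{functional} satisfies $\int|P+Du|^\gamma m^{1-\gamma}dx\geq|P|^\gamma$. Our pair gives equality, and $m$ minimizes the remaining terms. Thus, it is the minimizer.

If $\alpha=0$ and $P_1$ is small, we take $\Hh=c$ and $w=w(x_1)$ with $|w'|^\gamma/\gamma\leq(c-V)^+$. This is a weak solution in the usual sense, in which the first equation becomes an inequality on the vacuum.

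Therefore, at both endpoints and in any dimension, the vacuum can have interior points even if $\Hh$ is a regular value of $V$.

\subsection{Lack of classical solutions in the plane}

In the next example, we prescribe the flow lines first and read off the potential at the end. The same inverse point of view is used for linear conductors in \cite{BMT}.

\begin{proposition}\label{prop:example}
Let $d=2$, $\alpha\neq1$, and $P=P_1e_1$ with $P_1>0$. Then, there exists $V\in C^\infty(\Tt^2)$ such that \eqref{main} has a solution whose density vanishes at exactly one point.
\end{proposition}

\begin{proof}
Suppose that $w$ and $\psi$ are smooth and that $(\psi_{x_2},-\psi_{x_1})$ is a positive multiple of $Dw\neq0$. Then, both equations in \eqref{main} hold with $j=(\psi_{x_2},-\psi_{x_1})$, $\Hh=0$, and
\begin{equation}\label{inverse}
m=\bigg(\frac{|D\psi|}{|Dw|^{\gamma-1}}\bigg)^{\frac1{1-\alpha}},\qquad V=m^\theta-\frac{|Dw|^\gamma}{\gamma m^\alpha}.
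\end{equation}
We construct such a pair away from the origin in such a way that both terms in $V$ vanish to infinite order at the origin.

\smallskip\noindent\textbf{Step 1.}
Fix $\nu$ strictly between $\gamma-1$ and $\gamma/\alpha-1$. Choose $\delta\in(0,1)$ so small that $\nu Y/X$ also lies strictly between these numbers on the closed sector
\[
\mathcal S=\{\zeta=X+iY\neq0:\ |\arg\zeta-\pi/4|\leq\delta\pi/4\}.
\]
We only consider large $|\zeta|$. At distance at least $1$ from $\partial\mathcal S$, we set $w=e^{-X}$ and $\psi=e^{-\nu Y}$.

Let $\varphi=(1+\delta)\pi/4$. Near the upper ray, we write $X=\rho\cos\varphi+n\sin\varphi$ and $Y=\rho\sin\varphi-n\cos\varphi$, where $n$ is the distance to the ray, and we set
\[
w=e^{-\rho\cos\varphi-f_1(n)},\qquad \psi=e^{-\nu\rho\sin\varphi+f_2(n)}.
\]
Here, $f_1$ and $f_2$ are smooth on $(0,\infty)$, with $f_2'>0$ and $f_1'f_2'=\nu\sin\varphi\cos\varphi$. Moreover, $f_1=n\sin\varphi$ and $f_2=\nu n\cos\varphi$ for $n\geq1$, and $f_2'=1/n$ near $0$. The relation between $f_1'$ and $f_2'$ says that $Dw\cdot D\psi=0$. Near the ray, $f_1=C+cn^2$ and $e^{f_2}=C'n$. Thus, $w$ extends smoothly as an even function of $n$, and $\psi$ as an odd one. Near the lower ray, we do the same with the roles of $w$ and $\psi$ exchanged.

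The resulting gradients are orthogonal. In each of the two strips, $e^X|Dw|$ and $e^{\nu Y}|D\psi|$ are smooth, positive functions of $n\in[0,1]$; elsewhere, they are constant. Furthermore, in the interior of $\mathcal S$, $w$ has a negative derivative in $|\zeta|$ and a positive derivative in $\arg\zeta$. In the strips, this follows by applying $\rho\partial_\rho+n\partial_n$ and $\rho\partial_n-n\partial_\rho$, because $f_1'\geq cn$, $nf_2'\leq C$, and $\rho$ is large.

\smallskip\noindent\textbf{Step 2.}
We transfer $w$ and $\psi$ to the first quadrant by the conformal map $\zeta=e^{i\varphi}(x_1+ix_2)^{-\delta}$, which sends the $x_1$-axis to the upper ray. Next, we reflect them so that $w$ is odd in $x_1$ and even in $x_2$, and $\psi$ is even in $x_1$ and odd in $x_2$. We obtain smooth functions with orthogonal, non-vanishing gradients on a punctured disc $B_{4r}\setminus\{0\}$, with $4r<1/2$. In the open first quadrant, $w$ increases with $|x|$ and decreases with the polar angle. On the axes, $Dw$ is parallel to $e_1$. Hence, $w_{x_1}>0$ on the punctured disc.

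We have $\log|Dw|=-X+O(\log|\zeta|)$ and $\log|D\psi|=-\nu Y+O(\log|\zeta|)$. Accordingly, up to errors of order $\log|\zeta|$,
\[
\log m=-X\,\frac{\nu Y/X-(\gamma-1)}{1-\alpha},\qquad
\log\frac{|Dw|^\gamma}{m^\alpha}=-\alpha X\,\frac{(\gamma/\alpha-1)-\nu Y/X}{1-\alpha}.
\]
By the choice of $\nu$ and $\delta$, both expressions are at most $-c|x|^{-\delta}$ near the origin. Each of their derivatives is bounded by a power of $1/|x|$. Therefore, $m$ and $V$ extend smoothly by zero to the origin, and so do $w$ and $\psi$.

\smallskip\noindent\textbf{Step 3.}
Let $\chi_1$ be a radial cut-off function that equals $1$ on $B_{2r}$ and $0$ outside $B_{3r}$. Let $\chi_2$ be smooth, radial, and non-decreasing in $|x|$, with $\chi_2=0$ on $B_r$ and $\chi_2=1$ outside $B_{2r}$. For large $L$, the function $\tilde w=\chi_1w+Lx_1\chi_2$ satisfies $\tilde w_{x_1}>0$ on $\Rr^2\setminus\{0\}$. Its gradient lines are graphs over $x_1$, and the two halves of the $x_1$-axis are among them.

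Follow any other line toward $\{x_1=0\}$. If it enters $B_r$, it remains there and $\psi$ is a non-zero constant along it. Thus, it avoids the origin and crosses the $x_2$-axis. Let $\Psi$ be smooth and odd, with $\Psi=\psi(0,\cdot)$ on $[-r,r]$, $\Psi'>0$ away from $0$, and $\Psi'=1$ outside $[-3r,3r]$. Define $\tilde\psi$ to be constant on the gradient lines, zero on the $x_1$-axis, and equal to $\Psi$ on the $x_2$-axis. Then, $\tilde\psi=\psi$ in $B_r$.

Every gradient line meets $B_r\setminus\{0\}$ or the punctured $x_2$-axis. Hence, away from the origin, $\tilde\psi$ is smooth and $(\tilde\psi_{x_2},-\tilde\psi_{x_1})$ is a positive multiple of $D\tilde w$. Moreover, $\tilde\psi$ is even in $x_1$, it does not depend on $x_1$ for $|x_1|\geq3r$, and $D\tilde\psi=e_2$ for $|x_2|\geq3r$. Consequently, $D\tilde w$ and $D\tilde\psi$ extend periodically from $[-\frac12,\frac12]^2$.

Finally, we multiply $\tilde w$ by $P_1/L$, and we multiply $\tilde\psi$ by the constant for which the density in \eqref{inverse} has unit mass. The conclusion of Step~2 is not affected.
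\end{proof}

\section{Some a priori bounds}\label{sec:bounds}

Here, we rewrite \eqref{main} as a scalar equation. Then, we prove estimates for a regularized version of that equation.

\subsection{A scalar equation}

For $W\in\Rr$ and $s\geq0$, let $M=M(W,s)$ be the unique number such that
\begin{equation}\label{defM}
M\geq(W^-)^{1/\theta}\qquad\text{and}\qquad s^\gamma=\gamma M^\alpha(M^\theta+W),
\end{equation}
where $W^-=\max\{-W,0\}$. For $s>0$, the function $M$ is positive and real analytic, and we set
\[
a(W,s)=M^{1-\alpha}s^{\gamma-1},\qquad \sigma(W,s)=\frac{a(W,s)}s,\qquad K=M^\theta+W>0,\qquad \Dd=\alpha K+\theta M^\theta .
\]
We also define $A(W,p)=\sigma(W,|p|)p$, with $A(W,0)=0$, and
\[
\kappa=\frac{\gamma\theta}{\alpha+\theta},\qquad r=\frac{\gamma(1+\theta)}{\alpha+\theta}>1 .
\]
Finally, we fix $\Lambda\geq1$ such that $\gamma-1$ and $\gamma/\alpha-1$ belong to $[\Lambda^{-1},\Lambda]$.

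\begin{lemma}\label{lem:structure}
For $s>0$, we have
\begin{gather}
\Dd\,\frac{dM}M=\gamma K\,\frac{ds}s-dW,\qquad \Dd\geq c\max\{|W|,s^\kappa\},\label{dM}\\
q:=\frac{s\,a_s}a=\gamma-1+\frac{(1-\alpha)\gamma K}{\Dd}\in[\Lambda^{-1},\Lambda],\qquad \frac{a_W}a=\frac{\alpha-1}{\Dd},\label{da}
\end{gather}
where $c>0$ depends only on the exponents. Moreover, for $\lambda>0$,
\begin{equation}\label{scaling}
M(\lambda^\kappa W,\lambda s)=\lambda^{\kappa/\theta}M(W,s),\qquad a(\lambda^\kappa W,\lambda s)=\lambda^{r-1}a(W,s).
\end{equation}
The function $M$ is locally H\"older continuous on $\Rr\times[0,\infty)$, and $A$ is continuous and strictly monotone in $p$.
\end{lemma}

\begin{proof}
The identities follow from \eqref{defM} by logarithmic differentiation and by substitution. Let $Q=\max\{K,M^\theta\}$. Then, $|W|\leq Q$ and $s^\gamma\leq\gamma Q^{1+\alpha/\theta}$, which gives the bound on $\Dd$. Next, $q$ is the convex combination of $\gamma/\alpha-1$ and $\gamma-1$ with weights $\alpha K/\Dd$ and $\theta M^\theta/\Dd$. The bounds on $q$ yield the properties of $A$. Finally, \eqref{defM} gives $0\leq M(W,s)^\theta-W^-\leq Cs^\kappa$, and \eqref{dM} bounds the derivatives of $M$ by a power of $1/s$ on bounded sets. Together, these two facts imply the H\"older continuity.
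\end{proof}

Conditions (i) and (ii) in Definition~\ref{def:solution} say exactly that $m=M(W,|Dw|)$ with $W=\Hh-V$. Thus, apart from the normalizations, \eqref{main} is equivalent to
\begin{equation}\label{scalar}
\div A(W(x),Dw)=0,\qquad w-P\cdot x\ \text{ periodic}.
\end{equation}

\begin{remark}\label{rmk:smooth}
Near a point where $Dw\neq0$, the equation in \eqref{scalar} is smooth and uniformly elliptic. By standard regularity theory \cite{GT}, a $C^1$ weak solution is smooth there, and $m=M(W,|Dw|)$ is smooth and positive. On the other hand, $m=0$ at any point where $Dw=0$ and $W\geq0$.
\end{remark}

\subsection{Gradient bounds}

For $0<\epsi\leq1$, we set
\[
a_\epsi(W,s)=s\,\sigma\big(W,\sqrt{\epsi^2+s^2}\big),\qquad A_\epsi(W,p)=\sigma\big(W,\sqrt{\epsi^2+|p|^2}\big)\,p .
\]
By Lemma~\ref{lem:structure}, we have, uniformly in $\epsi$,
\begin{equation}\label{aeps}
\Lambda^{-1}\leq\frac{s\,\partial_sa_\epsi}{a_\epsi}\leq\Lambda,\qquad \frac{|\partial_Wa_\epsi|}{a_\epsi}\leq\frac C{\max\{|W|,s^\kappa\}} .
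\end{equation}
In addition, for bounded $W$,
\begin{equation}\label{growth}
c\,s^\Lambda\leq a_\epsi\leq Cs^{1/\Lambda}\ \ \text{if } s\leq1,\qquad c\,s^{r-1}\leq a_\epsi\leq Cs^{r-1}\ \ \text{if } s\geq1 .
\end{equation}

We use the following estimates from \cite[Lemma~5.1]{Li}. Let $a_0\in C^1(0,\infty)$ be positive, with $\Lambda^{-1}\leq sa_0'/a_0\leq\Lambda$, and let $\Phi_0(s)=\int_0^sa_0$. Suppose that $v$ is a bounded weak solution of $\div(a_0(|Dv|)Dv/|Dv|)=0$ in $B_R$ with $\Phi_0(|Dv|)\in L^1(B_R)$. Then, for $0<\rho\leq R/2$,
\begin{align}
\sup_{B_{R/2}}\Phi_0(|Dv|)&\leq C\fint_{B_R}\Phi_0(|Dv|)\,dx,\label{lieb1}\\
\fint_{B_\rho}\Phi_0(|Dv-(Dv)_{B_\rho}|)\,dx&\leq C\Big(\frac\rho R\Big)^{\beta_0}\fint_{B_R}\Phi_0(|Dv|)\,dx,\label{lieb2}
\end{align}
where $C$ and $\beta_0>0$ depend only on $d$ and $\Lambda$.

\begin{proposition}\label{prop:bounds}
Let $W\in C^\infty(\Tt^d)$. For each $0<\epsi\leq1$, there exists a smooth solution, $w^\epsi$, of $\div A_\epsi(W(x),Dw^\epsi)=0$ with $w^\epsi-P\cdot x$ periodic. Moreover,
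\[
\|Dw^\epsi\|_{C^{0,\beta}(\Tt^d)}\leq C,
\]
where $\beta>0$ depends only on $d$ and the exponents, and $C$ depends also on upper bounds for $|P|$ and $\|W\|_{C^1}$.
\end{proposition}

\begin{proof}
Let $w$ be a smooth solution, and set $s=|Dw|$. We test the equation with $w-P\cdot x$ and use that $|P|\,a_\epsi(W,s)\leq\frac12s\,a_\epsi(W,s)+|P|\,a_\epsi(W,2|P|)$. This gives
\begin{equation}\label{energy}
\int_{\Tt^d}s\,a_\epsi(W,s)\,dx\leq\int_{\Tt^d}2|P|\,a_\epsi(W,2|P|)\,dx .
\end{equation}
Hence, $\bar s=\max\{s,1\}$ is bounded in $L^r$.

Next, we differentiate the equation in $x_i$, test it with $w_{x_i}(s^n-1)^+$, where $n\geq1$, and sum over $i$. By \eqref{aeps} and \eqref{growth},
\[
\int_{\{s>1\}}s^{r-2}\big((s^n-1)|D^2w|^2+ns^n|Ds|^2\big)dx\leq C\int_{\{s>1\}}s^{r-1}\big((s^n-1)|D^2w|+ns^n|Ds|\big)dx .
\]
Young's inequality yields $\int|D\bar s^{k/2}|^2dx\leq Ck^2\int\bar s^k\,dx$ for all $k\geq r+1$. By Moser's iteration,
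\[
\|\bar s\|_\infty\leq C\|\bar s\|_{r+1}\leq C\|\bar s\|_\infty^{1/(r+1)}\|\bar s\|_r^{r/(r+1)}.
\]
Thus, $|Dw|\leq C$. For fixed $\epsi$, the equation is uniformly elliptic on bounded sets of gradients. Hence, the De Giorgi--Nash and Schauder estimates bound all derivatives of $w$. The linearized operator is invertible on functions with zero mean. Therefore, existence follows from the continuity method along the segment from $0$ to $P$.

It remains to prove the uniform H\"older bound. For bounded $s$, \eqref{aeps} and \eqref{growth} give
\[
|a_\epsi(W,s)-a_\epsi(W',s)|\leq C\min\{s^{1/\Lambda},s^{-\kappa}|W-W'|\}\leq C|W-W'|^\nu
\]
for some $\nu>0$. Fix a small ball, $B_R=B_R(x_0)$, and let $a_0=a_\epsi(W(x_0),\cdot)$ and $A_0=A_\epsi(W(x_0),\cdot)$. Let $v$ minimize $\int_{B_R}\Phi_0(|Dv|)\,dx$ with $v=w$ on $\partial B_R$. Then, $v$ is bounded, $\fint_{B_R}\Phi_0(|Dv|)\,dx\leq C$, and, by \eqref{lieb1}, $|Dv|\leq C$ in $B_{R/2}$. Testing both equations with $w-v$, we get
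\[
\fint_{B_R}\big(A_0(Dw)-A_0(Dv)\big)\cdot(Dw-Dv)\,dx\leq CR^\nu\fint_{B_R}|Dw-Dv|\,dx\leq CR^\nu .
\]
The integrand on the left is non-negative, and it is at least $c|Dw-Dv|^{1+\Lambda}$ in $B_{R/2}$. Hence, by \eqref{lieb2},
\[
\fint_{B_\rho}|Dw-(Dv)_{B_\rho}|^{1+\Lambda}dx\leq C\Big(\frac\rho R\Big)^{\beta_0}+C\Big(\frac R\rho\Big)^dR^\nu .
\]
We take $\rho=R^{1+\nu/(2d)}$ and apply Campanato's criterion.
\end{proof}

The $C^{1,\beta}$ regularity for \eqref{scalar} is of the type covered by the general theory in \cite{HO}. We gave a direct proof because we need bounds that are uniform in $\epsi$ and in the data.

\section{Existence and uniqueness of solutions}\label{sec:existence}

In this section, we first solve \eqref{scalar} for a given $W$. Then, we determine $\Hh$ from the mass constraint.

\begin{proposition}\label{prop:scalar}
For $W\in C^\infty(\Tt^d)$, problem \eqref{scalar} has a $C^1$ weak solution, $w$, which is unique up to a constant. Moreover, $Dw\in C^{0,\beta}(\Tt^d)$, $Dw^\epsi\to Dw$ uniformly as $\epsi\to0$, and $Dw\in C(\Tt^d)$ depends continuously on $(P,W)$ in the norm of $\Rr^d\times C^1(\Tt^d)$.
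\end{proposition}

\begin{proof}
Uniqueness follows from the strict monotonicity of $A$. Because $A_\epsi\to A$ locally uniformly, the other assertions follow from Proposition~\ref{prop:bounds}, the Arzel\`a--Ascoli theorem, and uniqueness.
\end{proof}

For $h\in\Rr$, let $w_h$ solve \eqref{scalar} with $W=h-V$, and set
\[
m_h=M(h-V,|Dw_h|),\qquad \Mm(h)=\int_{\Tt^d}m_h\,dx .
\]

\begin{lemma}\label{lem:mass}
The function $\Mm$ is a decreasing homeomorphism from $\Rr$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
Continuity follows from Proposition~\ref{prop:scalar}. If $\alpha=1$, then $A$ does not depend on $W$. Thus, $Dw_h=P$, and $\Mm$ is strictly decreasing by \eqref{dM}.

Let $\alpha\neq1$, and consider the continuous map $F(W,p)=\big(-M(W,|p|),A(W,p)/|1-\alpha|\big)$. We claim that the symmetric part of its derivative is positive definite where $p\neq0$. The component of $dp$ orthogonal to $p$ contributes its square times $\sigma/|1-\alpha|$. For the rest, let $z=ds/s$ and note that $sa=\gamma MK$. By \eqref{dM} and \eqref{da},
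\[
-dM\,dW+\frac{da\,ds}{|1-\alpha|}=\frac M\Dd
\begin{cases}
dW^2+\dfrac{\gamma qK\Dd}{\alpha-1}\,z^2&\text{if }\alpha>1,\\[8pt]
(dW-\gamma Kz)^2+\dfrac{\gamma(\gamma-1)K\Dd}{1-\alpha}\,z^2&\text{if }\alpha<1 .
\end{cases}
\]
This proves the claim. Let $h\neq h'$, and denote the corresponding currents by $j_h$ and $j_{h'}$. Integrating along segments, and using that $M(\cdot,0)$ is non-increasing, we obtain
\[
-(m_h-m_{h'})(h-h')+\frac{(j_h-j_{h'})\cdot(Dw_h-Dw_{h'})}{|1-\alpha|}\geq0 .
\]
The inequality is strict on $\{Dw_h\neq0\}$, which is not empty because $P\neq0$. The second term has zero integral. Hence, $\Mm$ is strictly decreasing.

Because $m_h^\theta\geq V-h$, we have $\Mm(h)\to\infty$ as $h\to-\infty$. Finally, let $M_*=M(W,2|P|)$. In the limit $\epsi\to0$, \eqref{energy} reads
\[
\int_{\Tt^d} m_h(m_h^\theta+W)\,dx\leq\int_{\Tt^d} M_*(M_*^\theta+W)\,dx .
\]
As $h\to\infty$, we have $W/h\to1$ and $M_*\to0$ uniformly. Thus, $\Mm(h)\to0$.
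\end{proof}

\begin{theorem}\label{thm:exist}
System \eqref{main} has a unique solution, $(u,m,\Hh)$. For some $\beta>0$, we have $u\in C^{1,\beta}(\Tt^d)$ and $m\in C^{0,\beta}(\Tt^d)$. As an element of $C^1\times C\times\Rr$, the solution depends continuously on $(P,V)$ in the norm of $\Rr^d\times C^1(\Tt^d)$. If $d=1$ or $\alpha=1$, it is classical.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:scalar} and Lemma~\ref{lem:mass}, the only solution is given by $\Hh=\Mm^{-1}(1)$ and $w=w_{\Hh}$. Its density is H\"older continuous by Lemma~\ref{lem:structure}. The mass is jointly continuous in $(h,P,V)$ and strictly monotone in $h$. Hence, $\Hh$ is continuous in $(P,V)$, and so are $u$ and $m$.

If $\alpha=1$, then $Dw=P$. If $d=1$, then $j$ is constant, and this constant is not zero because $P\neq0$. In both cases, $Dw$ has no zeros, and Remark~\ref{rmk:smooth} applies.
\end{proof}

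\begin{remark}
Let $1<\alpha<\gamma$, and add $\Hh m$ to the integrand in \eqref{functional}. For fixed $p=P+Du$, the minimum over $m\geq0$ is attained at $M(W,|p|)$. The minimum value is a convex function of $p$ with gradient $A(W,p)/(\alpha-1)$. Hence, our solution minimizes \eqref{functional}, and all our results apply to the minimizer constructed in \cite{EFGNV}.
\end{remark}

\section{The two-dimensional case}\label{sec:plane}

Now, we take $d=2$ and, in view of Theorem~\ref{thm:exist}, $\alpha\neq1$. Let $w$ solve \eqref{scalar} for some $W\in C^\infty(\Tt^2)$. In Section~\ref{sec:away}, we examine the zeros of $Dw$ on $\{W\neq0\}$. In Sections~\ref{sec:arc} and~\ref{sec:small}, we develop two tools for the interface, $\{W=0\}$. We combine them in Section~\ref{sec:positive}.

We rely on the following result of Hartman and Wintner \cite{HW}. Let $B$ be a smooth, positive definite, symmetric matrix field, and let $v$ be a smooth solution of $\div(B\,Dv)=0$ near a point $x_0\in\Rr^2$ with $Dv(x_0)=0$. Then, either $v$ is constant near $x_0$, or $x_0$ is an isolated zero of $Dv$ with negative index. We use it in this form:
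\begin{itemize}
\item[($\ast$)] Suppose that a continuous vector field on a connected surface is not identically zero and that, near each of its zeros, it is the gradient of such a function $v$. Then, all its zeros are isolated and have negative index.
\end{itemize}
Indeed, the interior of the zero set is then both open and closed.

\subsection{Away from the interface}\label{sec:away}

As in \cite{EFGNV}, we introduce a stream function, $\psi\in C^1(\Rr^2)$, through $A(W,Dw)=(\psi_{x_2},-\psi_{x_1})$. Then,
\begin{equation}\label{jacobian}
|D\psi|=a(W,|Dw|),\qquad \det D(w,\psi)=|Dw|\,|D\psi| .
\end{equation}
The next lemma collects consequences of the classical planar theory; compare with \cite{AN,AS}.

\begin{lemma}\label{lem:away}
The following statements hold.
\begin{itemize}
\item[(i)] The field $Dw^\epsi$ has no zeros.
\item[(ii)] The map $(w,\psi)$ is injective on $\{x\in\Rr^2:Dw(x)\neq0\}$.
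\item[(iii)] On each connected component of $\{W\neq0\}$, the field $Dw$ vanishes either identically or nowhere.
\end{itemize}
\end{lemma}

\begin{proof}
The function $w^\epsi$ solves a linear equation with the smooth, positive coefficient $\sigma(W,(\epsi^2+|Dw^\epsi|^2)^{1/2})$, and $Dw^\epsi$ has mean $P\neq0$. By the Poincar\'e--Hopf theorem, the indices of a vector field on $\Tt^2$ add up to zero. Thus, (i) follows from ($\ast$).

Let $\psi^\epsi$ be a stream function for $A_\epsi(W,Dw^\epsi)$. The map $(w^\epsi,\psi^\epsi)$ has a positive Jacobian and is the sum of a linear map and a periodic one. The determinant of the linear part is the mean of the Jacobian. Hence, the map is a proper local diffeomorphism of $\Rr^2$, and so it is injective. After adding constants, it converges to $(w,\psi)$ locally in $C^1$. If $(w,\psi)$ took the same value at two points where its Jacobian is positive, then, for small $\epsi$, $(w^\epsi,\psi^\epsi)$ would take this value near both points. This proves (ii).

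For (iii), we write $Dw^\epsi=e^\ell\tau$, where, locally, $\tau=(\cos\omega,\sin\omega)$. Let $n=(-\sin\omega,\cos\omega)$. Because $Dw^\epsi$ is curl-free and $a_\epsi\tau$ is divergence-free,
\[
\tau\cdot D\omega=n\cdot D\ell,\qquad -n\cdot D\omega=q_\epsi\,\tau\cdot D\ell+b,
\]
where $q_\epsi=s\,\partial_sa_\epsi/a_\epsi$ and $b=(\partial_Wa_\epsi/a_\epsi)\,\tau\cdot DW$. The rotation of $D\omega$ by a right angle is divergence-free. Therefore,
\[
\div\big((q_\epsi\,\tau\otimes\tau+n\otimes n)D\ell+b\,\tau\big)=0 .
\]
By \eqref{aeps}, this equation is uniformly elliptic and $|b|\leq C/|W|$. Moreover, $\ell\leq C_0$ by Proposition~\ref{prop:bounds}. Harnack's inequality \cite[Theorems~8.17 and~8.18]{GT} gives
\[
C_0-\ell(x)\leq C\big(C_0-\ell(x')+1\big)
\]
for any two points $x,x'$ in the same component of $\{W\neq0\}$, with $C$ depending on the points but not on $\epsi$. Letting $\epsi\to0$, we see that $Dw(x')\neq0$ implies $Dw(x)\neq0$.
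\end{proof}

\subsection{A length--area estimate}\label{sec:arc}

Our next goal is to show that an injective pair $(w,\psi)$ cannot send an arc of the interface to a point. A direct length--area argument would need both the weight in the equation and its dual weight to be integrable across the interface, which fails in general. Instead, we measure the size of $(w,\psi)$ with a gauge that depends on the distance to the interface.

\begin{lemma}\label{lem:arc}
Let $I$ be a bounded open interval, $0<T<1$, and $\mathcal U=(0,T)\times I$, with coordinates $(t,y)$. Let $b=b(t,s)$ be a positive $C^1$ function on $(0,T)\times(0,\infty)$ such that
\[
\Lambda^{-1}\leq\frac{s\,b_s}b\leq\Lambda,\qquad 0\leq\frac{t\,b_t}b\leq C .
\]
Suppose that $(w,\psi)\in C^1(\mathcal U;\Rr^2)$ is injective and that, for some bounded, positive, continuous function $s$ on $\mathcal U$,
\[
|w_t|\leq Cs,\qquad|\psi_t|\leq C\,b(t,s),\qquad|\det D(w,\psi)|\geq c\,s\,b(t,s).
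\]
Then, it is impossible that $(w,\psi)(t,y)\to0$ as $t\to0$ for every $y\in I$.
\end{lemma}

\begin{proof}
Assume that this convergence holds. Let $N=N(t,y)\geq0$ be the smallest number such that
\[
|w|\leq tN\qquad\text{and}\qquad|\psi|\leq t\,b(t,N),
\]
where $b(t,0)=0$. Because $s$ is bounded and $b$ is non-decreasing in $t$, integration from $t=0$ shows that $N\leq N_0$ for some constant $N_0$. By injectivity, $N$ vanishes at no more than one point. Away from that point, we define
\[
L=1+\log\frac{N_0}N,\qquad Z=\frac sN+\frac{b(t,s)}{b(t,N)},\qquad R=\frac{s\,b(t,s)}{N\,b(t,N)} .
\]
The function $L$ is locally Lipschitz. Differentiating whichever of the two constraints on $N$ is active, we get
\begin{equation}\label{dL}
|tL_t|\leq C(1+Z).
\end{equation}

\smallskip\noindent\textbf{Step 1.}
Fix $\tau\leq T/2$, and let $Q_\tau=(\tau,2\tau)\times I$. For $k\geq1$, set $n_k=N_0e^{1-k}$. The image of $Q_\tau\cap\{k\leq L<k+1\}$ under $(w,\psi)$ lies in a rectangle of area $C\tau^2n_kb(\tau,n_k)$. On the same set, $N\,b(t,N)\geq c\,n_kb(\tau,n_k)$. By injectivity and the change of variables formula,
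\[
\int_{Q_\tau\cap\{k\leq L<k+1\}}R\,dt\,dy\leq C\tau^2 .
\]
Let $\delta=1/(1+\Lambda)$ and $\tilde R=R/L^{1+\delta}$. Summing over $k$, we obtain $\fint_{Q_\tau}\tilde R\leq C\tau$.

At each point, $b(t,s)/b(t,N)$ is a power of $s/N$ with exponent in $[\Lambda^{-1},\Lambda]$. Thus, each term in $Z$ is a power of $R$ with exponent in $[\delta,1-\delta]$. Because $L\geq1$ and $(1-\delta)(1+\delta)\leq1$, it follows that $Z/L\leq2(\tilde R^\delta+\tilde R^{1-\delta})$. Jensen's inequality gives $\fint_{Q_\tau}Z/L\leq C\tau^\delta$. Summing over dyadic values of $\tau$, we conclude that
\begin{equation}\label{ZL}
\int_I\int_0^Tt^{-\delta/2}\,\frac ZL\,\frac{dt}t\,dy<\infty .
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Fix $y$ such that the inner integral in \eqref{ZL} is finite and $N(\cdot,y)>0$. We write \eqref{dL} as $|tL_t|\leq C+C(Z/L)L$. Gronwall's inequality, in the variable $\log(1/t)$, gives $L\leq C(1+|\log t|)$ for small $t$. Using \eqref{ZL} again, we find that $Z/t$ is integrable near $t=0$. In particular,
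\[
\eta(t):=\frac1t\int_0^tZ\,dt'\to0\qquad\text{as }t\to0 .
\]
Let $N^*(t)=\sup_{0<t'\leq t}N(t',y)\in(0,N_0]$. We have $s\leq ZN$ and $b(t,s)\leq Z\,b(t,N)$. Hence, by the monotonicity of $b$,
\[
|w|\leq C\eta(t)\,t\,N^*(t),\qquad|\psi|\leq C\eta(t)\,t\,b(t,N^*(t)).
\]
Therefore, $N(t,y)\leq N^*(t)/2$ for all small $t$. Taking the supremum, we get $N^*(t)\leq N^*(t)/2$, which is a contradiction.
\end{proof}

\subsection{Solutions with a small gradient}\label{sec:small}

Here, we construct the solutions with which we compare $w$. For gradients of size $s$, the equation changes from one regime to the other across a layer of width $s^\kappa$. The point of the next proposition is that the domain of the solutions does not shrink as $s\to0$. As in the theory of laminates \cite{CKV}, our unknowns are the tangential component of the gradient and the normal component of the current.

\begin{proposition}\label{prop:small}
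Suppose that $W(x_0)=0$ and $DW(x_0)\neq0$. Then, $x_0$ has a neighborhood, $\mathcal O$, with the following property. For every $x_*\in\mathcal O$ and $p_*\in\Rr^2\setminus\{0\}$, there exists a smooth solution, $v$, of $\div A(W,Dv)=0$ in $\mathcal O$ such that $Dv$ has no zeros and $Dv(x_*)=p_*$. Moreover, $\sup_{\mathcal O}|Dv|\to0$ as $p_*\to0$, uniformly in $x_*$.
\end{proposition}

\begin{proof}
\textbf{Step 1.}
First, we choose coordinates. Let $t=W$ if $\alpha<1$ and $t=-W$ if $\alpha>1$, and regard $a$ and $\sigma$ as functions of $(t,s)$. By Lemma~\ref{lem:structure},
\begin{equation}\label{mu}
0\leq\mu:=-a_t/a\leq C/|t| .
\end{equation}
Near $x_0$, let $y$ be constant along the gradient lines of $W$, with $y(x_0)=0$ and $|Dy|=|Dt|$ on $\{t=0\}$. In the coordinates $(t,y)$, the Euclidean metric is $h_1^2dt^2+h_2^2dy^2$, and $h_1=h_2$ at $t=0$.

Let $(p_1,p_2)$ be the components of a vector field, $p$, in the associated orthonormal frame, and let $j=\sigma(t,|p|)p$. The conditions $\operatorname{curl}p=0$ and $\div j=0$ read $(h_2p_2)_t=(h_1p_1)_y$ and $(h_2j_1)_t=-(h_1j_2)_y$; that is,
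\begin{equation}\label{evolution}
\begin{cases}
\partial_tp_2=\partial_y(b_0p_1)+b_1p_1+b_2p_2\\
\partial_tj_1=-\partial_y(b_0j_2)-b_1j_2+b_2j_1,
\end{cases}
\end{equation}
where $b_0=h_1/h_2$, $b_1=b_0\,\partial_y\log h_2$, and $b_2=-\partial_t\log h_2$. We multiply $b_0-1$, $b_1$, and $b_2$ by a cut-off function of $y$ that equals $1$ for $|y|\leq y_0$, and we extend them $2\pi$-periodically in $y$. We still have $b_0=1$ at $t=0$. We will solve \eqref{evolution} for $|t|\leq T$ and take $\mathcal O=\{|t|<T,\ |y|<y_0\}$.

\smallskip\noindent\textbf{Step 2.}
Next, we linearize around a state in which $(p_2,j_1)$ equals a constant, $(\xi,\eta)\neq0$. All constants below are independent of $(\xi,\eta)$ and of $T$. Let $s(t)>0$ and $J(t)=a(t,s(t))$ be determined by
\begin{equation}\label{state}
\frac{\xi^2}{s^2}+\frac{\eta^2}{J^2}=1 .
\end{equation}
Write $\eta/J=\cos\omega$ and $\xi/s=\sin\omega$. The vector $p^0(t)=s(\cos\omega,\sin\omega)$ has $(p_2,j_1)=(\xi,\eta)$. Differentiating \eqref{state}, we obtain
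\[
\mu_1:=\frac{s'}s=\frac{\mu\cos^2\omega}{\sin^2\omega+q\cos^2\omega},\qquad
\mu_2:=-\frac{J'}J=\frac{\mu\sin^2\omega}{\sin^2\omega+q\cos^2\omega}.
\]
These functions are smooth, and \eqref{mu} gives
\begin{equation}\label{mu12}
0\leq\mu_1,\mu_2\leq C/|t| .
\end{equation}

We look for a solution with
\[
p_2=\xi+s(t)X,\qquad j_1=\eta+J(t)Y .
\]
For small $(X,Y)$, these relations determine $p$ near $p^0(t)$. Indeed, at $p^0(t)$, the matrix $B=\sigma^{-1}\partial j/\partial p$ is symmetric, with eigenvalues $1$ and $q$. Hence, $p_1=s\,\Pi_1(t,X,Y)$ and $j_2=J\,\Pi_2(t,X,Y)$, where
\[
\Pi_1=\cos\omega-E_0X+E_1Y+\dots,\qquad \Pi_2=\sin\omega+E_2X+E_0Y+\dots,
\]
and $E_0=B_{12}/B_{11}$, $E_1=1/B_{11}$, and $E_2=\det B/B_{11}$. In particular, $c\leq E_1,E_2\leq C$.

We claim that $\Pi_1(t,\cdot)$ and $\Pi_2(t,\cdot)$ are holomorphic and uniformly bounded on a fixed polydisc. By \eqref{defM}, we have $a(t,sz)/a(t,s)=n^{1-\alpha}z^{\gamma-1}$, where $n=n(z)$ solves
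\[
\vartheta\,(z^\gamma n^{-\alpha}-1)=(1-\vartheta)(n^\theta-1),\qquad n(1)=1,
\]
and $\vartheta=K/(K+M^\theta)$ is evaluated at $(t,s)$. For every $\vartheta\in[0,1]$, the implicit function theorem applies at $(z,n)=(1,1)$, and the derivative of $n^{1-\alpha}z^{\gamma-1}$ at $z=1$ lies in $[\Lambda^{-1},\Lambda]$. The functions $\Pi_i$ depend on $(t,\xi,\eta)$ only through $\vartheta$ and $\omega$, which range in a compact set. The claim follows from the analytic implicit function theorem.

With this notation, \eqref{evolution} becomes
\begin{equation}\label{linear}
\begin{cases}
X_t+\mu_1X=\partial_y(-E_0X+E_1Y+f_1)+g_1\\
Y_t-\mu_2Y=\partial_y(-E_2X-E_0Y+f_2)+g_2,
\end{cases}
\end{equation}
where
\begin{equation}\label{nonlinear}
\begin{aligned}
f_1&=b_0\Pi_1-\cos\omega+E_0X-E_1Y,& g_1&=b_1\Pi_1+b_2(\sin\omega+X),\\
f_2&=-b_0\Pi_2+\sin\omega+E_2X+E_0Y,\qquad& g_2&=-b_1\Pi_2+b_2(\cos\omega+Y).
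\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 3.}
Now, we solve \eqref{linear} for given $f=(f_1,f_2)$ and $g=(g_1,g_2)$. Let $\Ww$ be the Banach algebra of functions $\phi=\sum_{k\in\Zz}\hat\phi_k(t)e^{iky}$, with $\hat\phi_k\in C[-T,T]$, under the norm $\|\phi\|=\sum_k\sup_t|\hat\phi_k|$. We construct a solution that is linear in $(f,g)$ and satisfies
\begin{equation}\label{linest}
\|(X,Y)\|\leq C\big(\|f\|+T\|g\|\big).
\end{equation}
It suffices to treat each Fourier mode and, at the end, to take the real part.

Fix $k$, and let $n=|k|$. We multiply both coefficients, $\hat X_k$ and $\hat Y_k$, by $\exp(ik\int_0^tE_0)$ and, if $k\neq0$, we multiply $\hat Y_k$ also by $ik/|k|$. We denote the results again by $X$ and $Y$. Then,
\[
X'+\mu_1X=nE_1Y+F_1,\qquad Y'-\mu_2Y=nE_2X+F_2,
\]
with $|F_i|\leq n\sup|\hat f_k|+\sup|\hat g_k|$. Let $R$ solve the Riccati equation
\[
R'=nE_1-(\mu_1+\mu_2)R-nE_2R^2,\qquad R(-T)=1 .
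\]
Because $\mu_1+\mu_2\geq0$, we have $0<R\leq C$. In terms of $U=X-RY$, the system is triangular:
\[
U'=-(\mu_1+nE_2R)U+F_1-RF_2,\qquad Y'=(\mu_2+nE_2R)Y+nE_2U+F_2 .
\]
We solve the first equation forward from $U(-T)=0$ and the second backward from $Y(T)=0$. In these directions, both $\mu_1$ and $\mu_2$ act as damping terms.

If $n\geq1$ and $|t|\geq1/n$, then \eqref{mu12} gives $R'\geq n(c-CR)$. Hence, $R\geq c$ outside $[-1/n,2/n]$. Consequently, for every $n\geq0$ and $t_1<t_2$,
\[
\int_{t_1}^{t_2}nE_2R\,dt\geq c\,n(t_2-t_1)-C .
\]
The kernels in the two variation of constants formulas are thus bounded by $Ce^{-cn|t-t'|}$, whose integral is at most $C\min\{1/n,T\}$. Therefore, first $U$ and then $Y$ and $X$ are bounded by $C(\sup|\hat f_k|+T\sup|\hat g_k|)$. Summing over $k$, we obtain \eqref{linest}.

\smallskip\noindent\textbf{Step 4.}
We have $\|b_0-1\|\leq CT$ and $\|b_1\|+\|b_2\|\leq C$. By Step~2 and Cauchy's estimates, the power series of $\Pi_1$ and $\Pi_2$ converge in $\Ww$ on a ball $\|(X,Y)\|\leq\delta$, for small $\delta$. On this ball, the functions in \eqref{nonlinear} satisfy $\|f\|\leq C(T+\delta^2)$ and $\|g\|\leq C$, and their Lipschitz constants are at most $C(T+\delta)$ and $C$, respectively.

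We fix $\delta$ small and then $T$ small. By \eqref{linest} and the contraction principle, \eqref{evolution} has a continuous distributional solution, $p$, with
\begin{equation}\label{close}
|p(t,y)-p^0(t)|\leq\tfrac14|p^0(t)| .
\end{equation}
For fixed $(X,Y)$, the contraction is continuous in $(\xi,\eta)$. This holds mode by mode, and the uniform bounds allow us to sum over the modes. Hence, $p$ depends continuously on $(\xi,\eta)$. In $\mathcal O$, the field $p$ is the gradient of a weak solution, $v$. By \eqref{close}, it has no zeros, and $v$ is smooth by Remark~\ref{rmk:smooth}.

\smallskip\noindent\textbf{Step 5.}
Finally, we match the gradient at $x_*=(t_*,y_*)$. We parametrize the constants $(\xi,\eta)$ by $\bar p=p^0(t_*)\neq0$ and write $p(x_*;\bar p)$ for the resulting value of $p$ at $x_*$. By \eqref{close}, the continuous map
\[
\bar p\mapsto p_*+\bar p-p(x_*;\bar p)
\]
sends the disc $\{|\bar p-p_*|\leq|p_*|/2\}$ into itself. At a fixed point, $p(x_*;\bar p)=p_*$.

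As $p_*\to0$, we have $(\xi,\eta)\to0$, uniformly in $x_*$. By \eqref{state}, for each $t$, either $s\leq\sqrt2|\xi|$ or $a(t,s)\leq\sqrt2|\eta|$. Hence, $\sup_ts(t)\to0$, and \eqref{close} gives the last assertion.
\end{proof}

\subsection{Existence of classical solutions}\label{sec:positive}

We can now prove our main result.

\begin{theorem}\label{thm:plane}
Let $d=2$, let $(u,m,\Hh)$ be the solution of \eqref{main}, and set
\[
\Sigma=\{x\in\Tt^2:\ V(x)=\Hh,\ DV(x)=0\}.
\]
On each connected component of $\Tt^2\setminus\Sigma$, the field $P+Du$ vanishes either identically or nowhere. If $\Sigma$ is finite, then $P+Du\neq0$, $m>0$, and $u$ and $m$ are smooth outside $\Sigma$. In particular, if $\Hh$ is not a critical value of $V$, then the solution is classical.
\end{theorem}

\begin{proof}
Let $W=\Hh-V$. For the first assertion, it suffices to show that every zero, $x_0\notin\Sigma$, of $Dw$ is an interior point of the zero set. If $W(x_0)\neq0$, this follows from Lemma~\ref{lem:away}(iii). Thus, we suppose that $W(x_0)=0$, $DW(x_0)\neq0$, and $Dw(x_0)=0$.

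Let $\mathcal O$ be the coordinate rectangle from Proposition~\ref{prop:small}. The arc $\Gamma=\mathcal O\cap\{W=0\}$ divides it into two halves. On each half, $Dw$ vanishes identically or nowhere. If it vanishes on both, there is nothing to prove. We assume that it has no zeros on one half and derive a contradiction.

First, we claim that $Dw$ does not vanish on any subarc of $\Gamma$. Otherwise, $D\psi$ also vanishes there, and we may assume that $w=\psi=0$ on this subarc. On the half where $Dw\neq0$, we use the coordinates $t=|W|$ and $y$. There, $(w,\psi)$ is injective by Lemma~\ref{lem:away}(ii). By Lemma~\ref{lem:structure}, $a$ is monotone in $t$ and $|ta_t|\leq Ca$. If $a$ is non-decreasing in $t$, then \eqref{jacobian} shows that Lemma~\ref{lem:arc} applies with $b=a$ and $s=|Dw|$. If $a$ is non-increasing, we exchange $w$ and $\psi$, and we apply the lemma with $s=|D\psi|$ and with $b(t,\cdot)$ equal to the inverse of $a(t,\cdot)$. In either case, we reach a contradiction, and the claim follows.

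By the claim and by continuity, $Dw$ is not identically zero on the other half. Hence, all zeros of $Dw$ in $\mathcal O$ lie in a nowhere dense subset of $\Gamma$. We can thus choose a coordinate rectangle, $Q\Subset\mathcal O$, that contains $x_0$ and such that $Dw\neq0$ on $\partial Q$. Because $Dw$ is the uniform limit of the fields $Dw^\epsi$, which have no zeros,
\[
\deg(Dw,Q,0)=0 .
\]
Take $x_*\in Q\setminus\Gamma$, let $p_*=Dw(x_*)\neq0$, and let $v$ be given by Proposition~\ref{prop:small}. Because $Dw(x_0)=0$, we can choose $x_*$ so close to $x_0$ that $\sup_{\mathcal O}|Dv|<\min_{\partial Q}|Dw|$. Then, $D(w-v)\neq0$ on $\partial Q$ and
\begin{equation}\label{degree}
\deg(D(w-v),Q,0)=0 .
\end{equation}

At any zero of $D(w-v)$, we have $Dw=Dv\neq0$. Near such a point, $w$ and $v$ are smooth, and $w-v$ solves a linear equation in divergence form with the smooth, positive definite, symmetric matrix
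\[
\int_0^1D_pA\big(W,Dv+\lambda D(w-v)\big)\,d\lambda .
\]
By ($\ast$), all zeros of $D(w-v)$ in $Q$ are isolated and have negative index. The point $x_*$ is one of them, which contradicts \eqref{degree}. This proves the first assertion.

If $\Sigma$ is finite, its complement is connected and dense, and $Dw$ cannot vanish identically because its mean is $P\neq0$. The remaining assertions follow from Remark~\ref{rmk:smooth}.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $d=2$.
\begin{itemize}
\item[(i)] Fix $P$ and $V$, and replace the constraint $\int m\,dx=1$ by $\int m\,dx=\mathsf m$. Then, \eqref{main} has a classical solution for every $\mathsf m>0$ outside a compact, nowhere dense subset of $(0,\infty)$. This subset is finite if $V$ is a Morse function or is real analytic.
\item[(ii)] Under the constraint $\int m\,dx=1$, system \eqref{main} has a classical solution for all $(P,V)$ in an open and dense subset of $\Rr^2\times C^\infty(\Tt^2)$.
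\end{itemize}
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:plane} does not use the mass constraint. Hence, $Dw_h$ has no zeros unless $h$ is a critical value of $V$. By Sard's theorem, the critical values form a compact, nowhere dense set, which is finite in the two special cases. Thus, (i) follows from Lemma~\ref{lem:mass}.

For (ii), the set of data for which $Dw$ has no zeros is open by Theorem~\ref{thm:exist}. Given any $(P,V)$ with $P\neq0$, we choose regular values $h_k\to\Hh$ and set $\lambda_k=\Mm(h_k)^{-\theta/\kappa}$. Then, $\lambda_k\to1$. By \eqref{scaling}, the function $\lambda_kw_{h_k}$ gives the solution with unit mass for the data $(\lambda_kP,\lambda_k^\kappa V)$, and its gradient has no zeros.
\end{proof}

\section{The higher-dimensional case}\label{sec:space}

For $d\geq3$, the index of a critical point can have either sign, and the preceding argument breaks down. Here, we show that its conclusion fails as well, in a way that no small perturbation can repair.

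Consider the circle and the $(d-2)$-sphere
\[
S=\{x:\ x_3=\dots=x_d=0,\ |x-\tfrac13e_1|=\tfrac13\},\qquad S'=\{x:\ x_2=0,\ |x+\tfrac13e_1|=\tfrac13\}.
\]
They meet the $x_1$-axis at $x_1\in\{0,\frac23\}$ and $x_1\in\{-\frac23,0\}$, respectively. Thus, $\mathcal C=S\cup S'$ is connected, and its translates by $\Zz^d$ are pairwise disjoint. Moreover, $S$ crosses the flat ball bounded by $S'+e_1$ exactly once, and transversally. Hence, $S$ is not contractible in the complement of $S'+e_1$.

\begin{lemma}\label{lem:link}
Let $w\in C^1(\Rr^d)$, with $w-P\cdot x$ periodic. If
\begin{equation}\label{link}
\max_Sw<\min_{S'+e_1}w,
\end{equation}
then $w$ has a critical point.
\end{lemma}

\begin{proof}
Otherwise, there is a smooth, periodic vector field, $\mathbf b$, with $\mathbf b\cdot Dw\leq-1$. By \eqref{link}, the images of $S$ under the forward flow of $\mathbf b$ never meet $S'+e_1$. On these images, $w$ tends to $-\infty$ uniformly, and so does $P\cdot x$. Therefore, they eventually lie in a half-space that is disjoint from $S'+e_1$. In that half-space, they are contractible, which is a contradiction.
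\end{proof}

\begin{theorem}\label{thm:space}
Let $d\geq3$ and $\alpha\neq1$. Then, there is a non-empty set of data $(P,V)$, open in the norm of $\Rr^d\times C^1(\Tt^d)$, for which $\Hh>\max V$ and the density vanishes at some point. For these data, \eqref{main} has no classical solution.
\end{theorem}

\begin{proof}
Choose bounded open sets $\mathcal C\subset U\Subset U'$ such that the translates of $\overline{U'}$ are pairwise disjoint. Let $\chi\geq0$ be smooth and periodic, with $\chi=1$ on $U$ and $\chi=0$ outside $U'+\Zz^d$. Let $\phi$ be a smooth function that is constant on $U'$ and such that $\phi-x_1$ is periodic. For $N\geq1$ and $\delta>0$, let $w$ solve \eqref{scalar} with
\[
P=\delta e_1,\qquad W=(1+N\chi)^{\alpha/(\alpha-1)}>0 .
\]
Set $\Phi(W,s)=\int_0^sa(W,s')\,ds'$. By \eqref{defM}, for fixed $W>0$,
\begin{equation}\label{asymptotic}
\Phi(W,s)=c_0\,W^{(\alpha-1)/\alpha}s^{\gamma/\alpha}(1+o(1))\qquad\text{as }s\to0,
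\end{equation}
where $c_0>0$ depends only on $\alpha$ and $\gamma$.

By convexity, $w$ minimizes $\int\Phi(W,|Dw|)\,dx$ among functions that differ from $P\cdot x$ by a periodic function. Because $W=1$ where $D\phi\neq0$, comparison with $\delta\phi$ gives, for small $\delta$,
\[
\int_U\Phi(W,|Dw|)\,dx\leq\int_{\Tt^d}\Phi(1,\delta|D\phi|)\,dx\leq C\delta^{\gamma/\alpha}.
\]
On $U$, the function $W$ is constant. Hence, \eqref{lieb1} yields $\sup_{\mathcal C}\Phi(W,|Dw|)\leq C\delta^{\gamma/\alpha}$, with $C$ independent of $N$ and $\delta$. By \eqref{asymptotic},
\[
\limsup_{\delta\to0}\ \delta^{-1}\sup_{\mathcal C}|Dw|\leq CN^{-\alpha/\gamma}.
\]
Any two points of $\mathcal C$ are joined within $\mathcal C$ by a path of length at most $2\pi/3$. Thus, we can fix $N$ large and then $\delta$ small so that $\osc_{\mathcal C}w<\delta$. Because $w(x+e_1)=w(x)+\delta$, this implies \eqref{link}.

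Next, we use \eqref{scaling} and replace $(w,W)$ by $(\lambda w,\lambda^\kappa W)$, with $\lambda$ chosen so that the density has unit mass. We obtain a solution of \eqref{main} with $V=-\lambda^\kappa W$ and $\Hh=0$. It satisfies \eqref{link} and $\Hh>\max V$. By Theorem~\ref{thm:exist}, both strict inequalities persist for all nearby data. For such data, $Dw$ vanishes at some point by Lemma~\ref{lem:link}, and $m=0$ there by Remark~\ref{rmk:smooth}. The last assertion follows from uniqueness.
\end{proof}

\section{Conclusions}

For $0<\alpha<\gamma$ and $P\neq0$, whether congestion prevents vacuum depends on the dimension. On the line, it always does. In the plane, it does unless $\Hh$ is a critical value of $V$, no matter how large the oscillation of $V$ or how small the drift. In dimension three or higher, two linked regions of high conductivity force a stagnation point with zero density, and this point survives small perturbations of the data. Only the critical exponent $\alpha=1$ is free of these obstructions. The examples in Section~\ref{sec:endpoints} show that the planar result does not extend to either endpoint of the range of $\alpha$.

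We used the power form of the coupling in the scaling \eqref{scaling} and in the analyticity in Proposition~\ref{prop:small}, and we have not treated other couplings. We also leave open how large the vacuum can be in the setting of Theorem~\ref{thm:space}, which is a unique continuation problem for an equation of $(\gamma/\alpha)$-Laplace type.

\end{document}
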